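\documentclass[12pt]{amsart}
\usepackage{fullpage,url}
\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Ad}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Frob}{Frob}
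\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Brauer-Manin obstructions of large order on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz and Viray proved that the Brauer-Manin obstruction to the Hasse principle on a Kummer variety is detected by Brauer classes whose order is a power of $2$. We show that this power cannot be bounded, even for surfaces. For every $n$ we construct a Kummer surface of degree $8$ over a number field on which the $N$-torsion of the Brauer group gives an obstruction if and only if $2^n$ divides $N$. For $n \ge 2$ these surfaces have no algebraic obstruction. The same construction works in every dimension $g \ge 2$.
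\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a number field $k$, with points in every completion of $k$. The group $\Br X$ is hard to compute, so before searching it for an obstruction to rational points one would like to know how large the orders of the relevant classes can be. In the language of Creutz and Viray \cite{cv}, a subgroup $H \subseteq \Br X$ {\em captures} the Brauer-Manin obstruction if
\[
X(\Ad_k)^{\Br X} = \emptyset \quad \Longrightarrow \quad X(\Ad_k)^H = \emptyset.
\]
Is there an integer $N$, depending only on the degree of $X$, such that $(\Br X)[N]$ captures the obstruction?

Algebraic classes cause no difficulty: modulo constants, they are killed by the order of a finite subgroup of $\GL_{20}(\Z)$. The transcendental obstructions of Hassett and V\'arilly-Alvarado \cite{hva} and of Berg and V\'arilly-Alvarado \cite{bva} have orders $2$ and $3$. The strongest general results concern Kummer varieties, where classes of odd order never obstruct the Hasse principle (Skorobogatov and Zarhin \cite{sz17}) and the $2$-primary subgroup captures the obstruction (\cite{cv}, Theorem 1.7). See \cite{viray} for a survey. These results restrict the primes that occur, and leave the exponent open. The exponent is known to be unbounded for torsors of fixed period under abelian varieties (\cite{cv}, Remark 1.3), but those varieties have algebraic classes of unbounded order.

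We show that the answer to the question is no, already for Kummer surfaces of genus-$2$ Jacobians, and that every power of $2$ occurs as the exact order required.

\begin{theorem}\label{main} Let $g \ge 2$ and $n \ge 1$. There exist a number field $k$, a principally polarized abelian variety $J/k$ of dimension $g$ with $\End \overline J = \Z$, and an everywhere locally soluble $2$-covering $Y$ of $J$, whose Kummer variety $X$ has the following properties.
\begin{enumerate}
\item There is a class $\calA \in \Br X$ of order $2^n$ with $X(\Ad_k)^{\calA} = \emptyset$.
\item If $2^n \nmid N$, then $X(\Ad_k)^{(\Br X)[N]} \ne \emptyset$.
\item If $n \ge 2$ and $2^n \nmid N$, then $X(\Ad_k)^{\Br_1 X + (\Br X)[N]} \ne \emptyset$.
\end{enumerate}
When $g=2$, the K3 surface $X$ is a smooth intersection of three quadrics in $\PP^5$, of geometric Picard number $17$. \end{theorem}

To our knowledge, these are also the first Kummer surfaces whose failure of the Hasse principle is explained by the Brauer group but not by its algebraic part. This contrasts with the families in \cite{harpaz} and \cite{cts26}, Theorem 2.5, where the algebraic obstruction is the only one.

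The field $k$ depends on $n$ and is not given explicitly. For surfaces some such dependence should be unavoidable, since V\'arilly-Alvarado has conjectured that $\Br X/\Br k$ has bounded order once $k$ and the geometric Picard lattice are fixed \cite{va}. If the dimension is allowed to grow, the field can be prescribed.

\begin{corollary}\label{anyfield} For every number field $k_0$ and every $n \ge 1$, there is a Kummer variety $X_0/k_0$ such that $X_0(\Ad_{k_0})^{(\Br X_0)[N]}$ is empty if and only if $2^n \mid N$. \end{corollary}

The proof compares a power $A$ of the curve $y^2 = x^3-x$ with a simple abelian variety $B$ that has the same $2^{n+1}$-torsion. A rational point on a quadratic twist of $A$ gives a $2^n$-Selmer class on the same twist of $B$, and this class rules out obstructions of small order. A cup product gives a Brauer class of order $2^n$. The sum of its invariants turns out to be the value of an unramified quadratic character on the denominator of the point, and we choose the point so that this value is nontrivial.

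\section{The Brauer-Manin obstruction and coverings}

\subsection{Notation and standard facts} For a field $F$ of characteristic $0$ we write $G_F$ for its absolute Galois group. A bar denotes base change to an algebraic closure.

Let $W$ be a smooth projective geometrically integral variety over a number field $k$. For $H \subseteq \Br W$, put
\[
W(\Ad_k)^H = \Big\{ (x_v) \in \prod_v W(k_v) : \sum_v \inv_v \beta(x_v) = 0 \text{ for all } \beta \in H \Big\}.
\]
This set contains $W(k)$. We call a class {\em constant} if it comes from $\Br k$, and {\em algebraic} if it lies in $\Br_1 W = \ker(\Br W \to \Br \overline W)$.

We use the following facts, all of which can be found in \cite{cts}. The function $x \mapsto \inv_v \beta(x)$ is locally constant on $W(k_v)$, and the $k_v$-points of a nonempty Zariski open subset are dense in $W(k_v)$. A class in $\Br k(W)$ belongs to $\Br W$ if and only if its residues at all prime divisors vanish. A dominant rational map $h \colon Z \dashrightarrow W$ of smooth projective varieties induces a map $h^* \colon \Br W \to \Br Z$. Evaluating at local points in the domain of $h$, we see that
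\begin{equation}\label{constant}
Z(\Ad_k) \ne \emptyset \ \text{ and } \ h^*H \text{ constant} \quad \Longrightarrow \quad W(\Ad_k)^H \ne \emptyset.
\end{equation}

\subsection{Classes that become constant on a covering} Let $J$ be an abelian variety over $k$, and let $Y$ be a torsor under $J$.

\begin{definition} An {\em $N$-covering} of $Y$ is a torsor $Z$ under $J$ with a morphism $h \colon Z \to Y$ such that $h(z+a) = h(z)+Na$ for $z \in Z$ and $a \in J$. \end{definition}

The $N$-coverings of $J$ are classified by $H^1(k,J[N])$, and the everywhere locally soluble ones form the group $\Sel^{(N)}(k,J)$. Let $r_*$ denote the map on cohomology induced by $r \colon J[rN] \to J[N]$. If $Z \to J$ has class $\xi \in H^1(k,J[2N])$, then $Z/J[N] \to J$ is the $2$-covering with class $N_*\xi$, and $Z \to Z/J[N]$ is an $N$-covering.

Multiplication maps are used in \cite{cv} to kill torsion Brauer classes. We need a version in which no factor of $2$ is lost.

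\begin{lemma}\label{kill} Suppose that $J[2]$ has an $\F_2$-basis which is permuted by $G_k$. If $h \colon Z \to Y$ is an $N$-covering, then $h^*\beta$ is constant for every $\beta \in (\Br Y)[N]$. \end{lemma}

{\em Proof:} Let $\Lambda = \pi_1(\overline Y)$, which is the full Tate module of $J$. The cohomology rings of $\Lambda$ and of $\overline Y$ with coefficients in $\Z/N$ agree, since both are exterior algebras on $H^1$. Comparing Hochschild-Serre spectral sequences gives $H^2(Y,\mu_N) = H^2(\pi_1(Y),\mu_N)$. So $\beta$ is the image of the class of an extension of profinite groups
\[
1 \to \mu_N \to \Pi \to \pi_1(Y) \to 1.
\]
Over $\Lambda$ this extension is central, and commutators define a $G_k$-equivariant alternating pairing $\omega \colon \Lambda \times \Lambda \to \mu_N$.

For $t \in \Lambda$ let $s(t) \in \Pi$ be the $N$th power of a lift of $t$. It does not depend on the lift, and
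\[
s(t+t') = s(t)s(t')b(t,t'), \qquad \text{where } b = \omega^{N(N-1)/2}.
\]
The pairing $b$ has values in $\mu_N \cap \{\pm 1\}$, so it is a $G_k$-invariant alternating pairing on $\Lambda/2\Lambda = J[2]$. There is a unique function $q \colon J[2] \to \mu_N \cap \{\pm 1\}$ which equals $1$ on the given basis and satisfies $q(t+t') = q(t)q(t')b(t,t')$. By uniqueness, $q$ is $G_k$-invariant.

It follows that $t \mapsto s(t)q(t)$ is a continuous homomorphism $\Lambda \to \Pi$ commuting with conjugation by $\Pi$. Its image $\Lambda'$ is a closed normal subgroup of $\Pi$ which maps isomorphically onto $N\Lambda$.

The subgroup $\pi_1(Z) \subseteq \pi_1(Y)$ is an extension of $G_k$ by $N\Lambda$. Let $\Pi_Z$ be its preimage in $\Pi$. Then $\Pi_Z/\Lambda'$ is an extension of $G_k$ by $\mu_N$, and its pullback to $\pi_1(Z)$ is $\Pi_Z$. Hence $h^*\beta$ comes from $H^2(k,\mu_N)$. $\Box$

\section{Quadratic twists and Kummer varieties}

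\subsection{Twists and Kummer maps} Let $F$ be a field containing $k$. For $c \in F^*$, let $\epsilon_c \colon G_F \to \{\pm 1\}$ be the character of $F(\sqrt c)$, and let $J^c$ be the quadratic twist of $J_F$ by $c$. We identify $J^c(\overline F)$ with $J(\overline F)$, with $\sigma \in G_F$ acting as $\epsilon_c(\sigma)\sigma$. In particular $J^c[2] = J[2]$. The Kummer maps
\[
\kappa_N \colon J^c(F) \to H^1(F,J^c[N])
\]
satisfy $r_*\kappa_{rN} = \kappa_N$. If $F$ is a nonarchimedean local field of residue characteristic prime to $N$ and $J^c$ has good reduction, the image of $\kappa_N$ is the group of unramified classes.

For an elliptic curve $E$, the Weil pairing $e_N$ gives a cup product
\[
H^1(F,E^c[N]) \times H^1(F,E^c[N]) \to \Br F.
\]
If $F$ is a local field or a number field, then
\begin{equation}\label{isotropic}
\kappa_N(P) \cup \kappa_N(Q) = 0 \qquad \text{for all } P,Q \in E^c(F).
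\end{equation}
The local case is part of Tate duality (\cite{milne}, Chapter I), and the global case follows from it by the Hasse principle for $\Br F$. For even $N$ we will also use the identities
\begin{equation}\label{weil}
e_N(a,b)^{N/2} = e_2\big(\tfrac N2 a, \tfrac N2 b\big), \qquad e_N(a,T) = e_2\big(\tfrac N2 a, T\big),
\end{equation}
for $a,b \in E[N]$ and $T \in E[2]$.

\subsection{The Kummer variety} We recall the construction from \cite{sz17}. Suppose that $\dim J \ge 2$, and let $\rho \colon Y \to J$ be the $2$-covering with class $\alpha \in H^1(k,J[2])$. Multiplication by $-1$ induces an involution $\iota$ of $Y$, whose fixed locus is $\rho^{-1}(0)$.

\begin{definition} The {\em Kummer variety} $X = \Kum(Y)$ is the quotient by $\iota$ of the blowup of $Y$ along $\rho^{-1}(0)$. \end{definition}

This variety is smooth and projective. It contains the open subset $U = V/\iota$, where $V = Y \setminus \rho^{-1}(0)$, and $V \to U$ is an \'etale double cover.

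The twist $Y^c$ of $Y$ by $\epsilon_c$, acting through $\iota$, is the $2$-covering of $J^c$ with the same class $\alpha$, and it has the same Kummer variety. Every point of $U(F)$ lifts to $Y^c(F)$ for some $c \in F^*$. The image of this lift is a point $R \in J^c(F)$ with $\kappa_2(R) = \alpha$.

\begin{proposition}\label{noobs} Suppose that $J[2]$ has a basis permuted by $G_k$, and that $\alpha = (2^{n-1})_*\xi$ for some $\xi \in \Sel^{(2^n)}(k,J)$. Let $N$ be a positive integer not divisible by $2^n$. Then $X(\Ad_k)^{(\Br X)[N]} \ne \emptyset$. If in addition $n \ge 2$ and $G_k$ acts trivially on $\NS \overline J$, then $X(\Ad_k)^{\Br_1 X + (\Br X)[N]} \ne \emptyset$. \end{proposition}

{\em Proof:} Replacing $N$ by a multiple, we may assume that $N = 2^{n-1}N'$ with $N'$ odd. The inclusion $J[2^n] \subseteq J[2N]$ sends $\xi$ to a class $\xi' \in \Sel^{(2N)}(k,J)$ with $N_*\xi' = N'\alpha = \alpha$. So there is an $N$-covering $h \colon Z \to Y$ with $Z(\Ad_k) \ne \emptyset$. By Lemma \ref{kill}, all of $(\Br X)[N]$ becomes constant on $Z$, and the first assertion follows from (\ref{constant}).

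For the second assertion it is enough to show that $\Br_1 X$ also becomes constant on $Z$. The complements of $V$ in $Y$ and of $h^{-1}(V)$ in $Z$ have codimension at least $2$, so removing them changes neither the units nor the Picard groups. For $W = X$, $V$, $h^{-1}(V)$ we therefore have compatible exact sequences
\[
\Br k \to \Br_1 W \to H^1(k,\Pic \overline W).
\]
We must show that $H^1(k,\Pic \overline X) \to H^1(k,\Pic \overline Z)$ is zero.

This map factors through $H^1(k,(\Pic \overline Y)^\iota)$. Since $\iota$ acts as $-1$ on $\Pic^0 \overline Y$, the module $(\Pic \overline Y)^\iota$ is an extension of a subgroup of $\NS \overline J$ by $(\Pic^0 \overline Y)[2]$. A lattice with trivial Galois action has trivial $H^1$, so every class in $H^1(k,(\Pic \overline Y)^\iota)$ comes from $H^1(k,(\Pic^0 \overline Y)[2])$. Finally, $h^*$ is multiplication by the even number $N$ on $\Pic^0$, so it kills $(\Pic^0 \overline Y)[2]$. $\Box$

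\section{Construction of the Brauer class}

Fix $g \ge 2$ and $n \ge 1$, and put $M = 2^{n+1}$. Let $E$ be the elliptic curve
\[
y^2 = f(x) = x^3-x,
\]
which has good reduction away from $2$, and let $A = E^g$ with the product polarization. Subscripts will denote the components of a point of $A$, or of a cohomology class with values in $A[N]$.

Let $K$ be any number field over which all points of $E[6M]$ are rational. It contains $i = \sqrt{-1}$, so it has no real places, and the automorphism $[i](x,y) = (-x,iy)$ of $E$ is defined over $K$.

\subsection{The abelian variety $B$} We use the following theorem of Moret-Bailly. It is the case of \cite{mb}, Th\'eor\`eme 1.3 in which no condition is imposed at the archimedean places.

\begin{theorem}\label{skolem} Let $\Sigma$ be a finite set of finite places of $K$. Let $\calM$ be a smooth quasi-projective scheme over $\calO_{K,\Sigma}$ which surjects onto $\Spec \calO_{K,\Sigma}$ and has geometrically irreducible generic fiber. For $v \in \Sigma$, let $\Omega_v \subseteq \calM(K_v)$ be open and nonempty. Then there are a finite extension $k/K$, in which every $v \in \Sigma$ splits completely, and a point of $\calM(\calO_{k,\Sigma})$ which lies in $\Omega_v$ at every place of $k$ above $v$, for all $v \in \Sigma$. \end{theorem}

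Applying this theorem to a moduli space, in order to find abelian varieties with prescribed torsion and prescribed local behavior, is a technique of Taylor \cite{taylor}.

\begin{proposition}\label{existsB} There are a finite extension $k/K$, a principally polarized abelian variety $B/k$ of dimension $g$, and a symplectic isomorphism $B[M] \cong A[M]$ over $k$, which we treat as an identification, such that the following hold.
\begin{enumerate}
\item[(a)] $B$ has good reduction at every finite place $v \nmid 2$.
\item[(b)] If $v \mid 2$, then all points of $B[2M]$ are rational over $k_v$, and
\[
\kappa_M(B^c(k_v)) = \kappa_M(A^c(k_v)) \qquad \text{for all } c \in k_v^*.
\]
\item[(c)] Every symplectic automorphism of $B[6M]$ which is trivial on $B[M]$ is induced by an element of $G_k$.
\item[(d)] $\End \overline B = \Z$.
\end{enumerate}
\end{proposition}

{\em Proof:} Let $\calM$ be the moduli scheme over $\calO_K[1/2]$ of principally polarized abelian schemes of dimension $g$ with a symplectic isomorphism from their $M$-torsion to the constant group $A[M]$. As $M \ge 4$, this is a fine moduli scheme, with universal family $\calB$. It is smooth and quasi-projective, with geometrically irreducible generic fiber (\cite{git}, Chapter 7, and \cite{fc}, Chapter IV). The variety $A$ defines a section $m_0$.

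Let $\calM'$ be the analogous scheme of level $6M$ over $\calO_K[1/6]$. Its generic fiber is also geometrically irreducible. Away from $6$, it is an \'etale Galois cover of $\calM$ with group
\[
\Gamma = \ker\big(\Sp(A[6M]) \to \Sp(A[M])\big),
\]
and its fiber over $m_0$ is split.

Let $v \mid 2$ and $c \in K_v^*$. Multiplication by $M$ on the twist $\calB^c$ is an \'etale torsor under $A^c[M]$. So the fiberwise Kummer map from $\calB^c(K_v)$ to the finite group $H^1(K_v,A^c[M])$ is locally constant. The projection $\calB^c(K_v) \to \calM(K_v)$ is open and closed, since it comes from a smooth proper morphism. Hence the set of points $m$ for which a given class belongs to $\kappa_M(\calB_m^c(K_v))$ is open and closed. As $K_v^*/(K_v^*)^2$ is finite, there is an open neighborhood $\Omega_v$ of $m_0$ on which
\[
\kappa_M(\calB_m^c(K_v)) = \kappa_M(A^c(K_v)) \qquad \text{for all } c.
\]
We shrink $\Omega_v$ so that the fibers of $\calM'$ over its points are split.

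Next let $\gamma \in \Gamma$. By the Lang-Weil estimates, for all but finitely many primes of $K$ there is a point of $\calM$ over the residue field whose Frobenius in $\Gamma$ is conjugate to $\gamma$ (see \cite{ekedahl}). Choose such a prime $v_\gamma \nmid 6$ and such a point for each $\gamma$, with the primes distinct. Let $\Omega_{v_\gamma}$ be the set of integral local points reducing to the chosen point. It is open, and nonempty by Hensel's lemma.

Apply Theorem \ref{skolem}, with $\Sigma$ consisting of the $v_\gamma$ and the places above $2$. We obtain $k$ and $B$ satisfying (a) and (b). The action of $G_k$ on $B[6M]$ is given by a homomorphism $G_k \to \Gamma$. Its image meets every conjugacy class, because the $v_\gamma$ split completely in $k$. No proper subgroup of a finite group has this property, so (c) holds.

All endomorphisms of $\overline B$ are defined over $k(B[M]) = k$, by Silverberg's theorem for levels $M \ge 3$ \cite{silverberg}. So $(\End \overline B) \otimes \F_3$ embeds in the centralizer of $G_k$ in $\End(B[3])$. By (c), $G_k$ acts on $B[3]$ through all of $\Sp_{2g}(\F_3)$, so this centralizer is $\F_3$. This gives (d). $\Box$

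\smallskip

We fix $k$ and $B$ for the rest of the paper. For $\sigma \in G_k$, the endomorphism $\sigma - 1$ of $B[2M]$ kills $B[M]$. So there is a unique $\delta_\sigma \in \End(B[2]) = \End(A[2])$ such that
\begin{equation}\label{delta}
\sigma R - R = \delta_\sigma(MR) \qquad \text{for all } R \in B[2M].
\end{equation}
The map $\delta \colon G_k \to \End(A[2])$ is a homomorphism to the additive group. By (a) and (b), it is unramified everywhere and trivial on the decomposition groups above $2$. For $T \in A[2]$, we write $\delta T$ for the homomorphism $\sigma \mapsto \delta_\sigma T$.

\subsection{The local images at odd places} We now compare the Kummer maps of the twists of $A$ and $B$, which we distinguish by superscripts.

\begin{lemma}\label{odd} Let $v \nmid 2$ be a finite place, and let $c \in k_v^*$.
\begin{enumerate}
\item If $v(c)$ is even, then $\kappa_M^A(A^c(k_v))$ and $\kappa_M^B(B^c(k_v))$ both equal the group of unramified classes.
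\item If $v(c)$ is odd, then every point of $A^c(k_v)$ or $B^c(k_v)$ is congruent modulo $M$ to a point $T \in A[2] = B[2]$, and
\[
\kappa_M^B(T) = \kappa_M^A(T) + \delta T \quad \text{in } H^1(k_v,A^c[M]).
\]
Moreover $\kappa_2^A(T) = \kappa_2^B(T)$ is the homomorphism taking the value $T$ where $\epsilon_c = -1$, and $0$ elsewhere.
\end{enumerate}
\end{lemma}

{\em Proof:} In case (1) both twists have good reduction.

In case (2), inertia acts on the $2$-power torsion of either twist through $\epsilon_c$, which is ramified. So the rational $2$-power torsion is exactly $A[2]$. The group of $k_v$-points is profinite and has an open pro-$p$ subgroup with $p$ odd, so it is the product of $A[2]$ and a $2$-divisible group. This proves the first claim.

Choose $R \in B[2M]$ with $MR = T$. By (\ref{delta}), $\kappa_M^B(T)$ is represented by the cocycle
\[
\sigma \mapsto \epsilon_c(\sigma)\sigma R - R = (\epsilon_c(\sigma)-1)R + \delta_\sigma T.
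\]
Choose $R' \in A[2M]$ with $2R' = 2R$ in $A[M] = B[M]$. Then $MR' = T$, and $R'$ is rational on $A$. So $\kappa_M^A(T)$ is represented by $\sigma \mapsto (\epsilon_c(\sigma)-1)R' = (\epsilon_c(\sigma)-1)R$. This gives the formula for $\kappa_M^B(T)$. Multiplying both cocycles by $M/2$ gives the last claim. $\Box$

\smallskip

The next lemma says that $A$ and $B$ are $2^n$-Selmer companions in the sense of Mazur and Rubin, who carried out this kind of comparison for elliptic curves in \cite{mr}.

\begin{lemma}\label{companion} For every $d \in k^*$ we have $\Sel^{(2^n)}(k,A^d) = \Sel^{(2^n)}(k,B^d)$. \end{lemma}

{\em Proof:} The local conditions at level $2^n$ are the images under $2_*$ of those at level $M$. At level $M$ they agree at the complex places, at the places above $2$, and at the odd places where $v(d)$ is even. At the remaining places they differ by the classes $\delta T$, which are killed by $2_*$. $\Box$

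\subsection{The class $\calA$ and its invariants} Let $\alpha \in H^1(k,B[2]) = \Hom(G_k,A[2])$, and let $X_\alpha$ be the Kummer variety of the $2$-covering of $B$ with class $\alpha$. For a finite place $v \nmid 2$, let $T_v \in A[2]$ be the value of $\alpha$ on a generator of tame inertia at $v$.

Write $w \colon E[2] \times E[2] \to \F_2$ for the Weil pairing in additive notation, and define a bilinear form on $A[2]$ by
\[
\langle a,b \rangle = w(a_1,b_2) + w(b_1,a_2).
\]
The following construction is a variant of the cup product classes used by Skorobogatov and Zarhin \cite{sz12} on products of elliptic curves. Here $B$ is simple, and only its $M$-torsion is a product.

\begin{proposition}\label{class} There is a class $\calA \in \Br X_\alpha$ such that $2^n\calA$ is the constant class $\alpha_1 \cup \alpha_2$, and such that for all $x \in X_\alpha(k_v)$,
\[
\inv_v \calA(x) = \begin{cases} 0 & \text{if $v \mid 2$ or $v$ is archimedean,} \\
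\frac12 \langle T_v, \delta_{\Frob_v} T_v \rangle & \text{otherwise.} \end{cases}
\]
\end{proposition}

{\em Proof:} Let $V \to U$ be the double cover of Section 3.2. Twisting $B \times U$ and $E \times U$ by this cover gives abelian schemes $\mathbf B$ and $\mathbf E$ over $U$, with $\mathbf B[M] = \mathbf E[M]^g$. The map $\rho \colon V \to B$ satisfies $\rho \circ \iota = -\rho$, so it defines a section $R$ of $\mathbf B$. Put
\[
\eta = \kappa_M(R) \in H^1(U,\mathbf E[M])^g, \qquad \calA = \eta_1 \cup \eta_2 \in \Br U.
\]
Since $(M/2)_*\eta = \kappa_2(R) = \alpha$, the first identity of (\ref{weil}) gives $2^n \calA = \alpha_1 \cup \alpha_2$.

We check that $\calA$ extends to $X_\alpha$. Let $F$ be the completion of $k(X_\alpha)$ at a component of $X_\alpha \setminus U$. The cover $V \to U$ induces a ramified quadratic extension $F' = F(\sqrt c)$, and $B^c(F)$ is the subgroup of $B(F')$ on which conjugation acts as $-1$. The map $\rho$ sends the fixed locus of $\iota$ to $0$, so $R$ lies in the kernel of reduction in $B(F')$. That kernel is uniquely divisible, because the residue characteristic is $0$. So it contains a unique point $R'$ with $MR' = R$, and uniqueness forces the conjugate of $R'$ to be $-R'$. Thus $R \in MB^c(F)$, and $\eta$ vanishes over $F$. In particular the residue of $\calA$ is zero. Hence $\calA \in \Br X_\alpha$.

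By continuity, it suffices to compute the invariant at points $x \in U(k_v)$. There we have $\calA(x) = \eta_1 \cup \eta_2$, where now $\eta = \kappa_M^B(R)$ for some $c \in k_v^*$ and some $R \in B^c(k_v)$ with $\kappa_2^B(R) = \alpha$. The archimedean places are complex and contribute nothing.

Suppose that $v \mid 2$, or that $v \nmid 2$ and $v(c)$ is even. By Proposition \ref{existsB}(b) and Lemma \ref{odd}(1), $\eta$ is the Kummer class of a point of $A^c(k_v) = E^c(k_v)^g$. So $\eta_1 \cup \eta_2 = 0$ by (\ref{isotropic}). When $v \nmid 2$ this agrees with the stated formula, because $\alpha$ is then unramified at $v$ and $T_v = 0$.

Suppose finally that $v \nmid 2$ and $v(c)$ is odd. By Lemma \ref{odd}(2) we have $\eta = \theta + \delta T$, where $\theta = \kappa_M^A(T)$ for some $T \in A[2]$. The description of $\kappa_2^B(T) = \alpha$ in that lemma shows that $T = T_v$. Expanding,
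\[
\eta_1 \cup \eta_2 = \theta_1 \cup \theta_2 + \theta_1 \cup (\delta T)_2 + (\delta T)_1 \cup \theta_2 + (\delta T)_1 \cup (\delta T)_2.
\]
The first term is zero by (\ref{isotropic}). The last is zero because $e_M$ is trivial on $E[2] \times E[2]$ when $4 \mid M$. By the second identity of (\ref{weil}) and the description of $\kappa_2^A(T)$, the two middle terms add up to the cup product of $\epsilon_c$ with the quadratic character $\sigma \mapsto \langle T,\delta_\sigma T \rangle$. This character is unramified and $v(c)$ is odd, so the invariant is $\frac12 \langle T,\delta_{\Frob_v} T \rangle$. $\Box$

\section{Proof of the main theorem}

It remains to choose $\alpha$. Let $j \colon E \to A$ be the homomorphism
\[
j(P) = (P,[i]P,0,\ldots,0).
\]
It induces a homomorphism $E^d \to A^d$ for every $d$. For $r \in \{0,1,-1\}$ let $S_r = (r,0) \in E[2]$, so that $[i]S_r = S_{-r}$. Define characters $G_k \to \F_2$ by
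\[
\chi_r(\sigma) = \langle jS_r, \delta_\sigma\, jS_r \rangle, \qquad \chi = \chi_0 + \chi_1 + \chi_{-1}.
\]
They are unramified everywhere, so by class field theory we may regard them as characters of the ideal class group of $k$. They vanish on the primes above $2$.

\begin{lemma}\label{nonzero} The character $\chi$ is nonzero. \end{lemma}

{\em Proof:} Let $D \in \End(A[2])$ be the map $a \mapsto (w(a_1,S_1)S_1,0,\ldots,0)$. The automorphism $R \mapsto R + D(MR)$ of $B[2M]$ is trivial on $B[M]$. It is symplectic, being the $M$th power of the transvection along any $R_0$ with $MR_0 = (S_1,0,\ldots,0)$. By Proposition \ref{existsB}(c), there is $\sigma \in G_k$ with $\delta_\sigma = D$. For this element,
\[
\chi_r(\sigma) = w(S_r,S_1)\, w(S_1,S_{-r}).
\]
This equals $1$ for $r = 0$ and $0$ for $r = \pm 1$. So $\chi(\sigma) = 1$. $\Box$

\smallskip

For $z \in k$, let $\fb_z$ denote the denominator ideal of $z$.

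\begin{proposition}\label{precise} Let $z \in k$ satisfy $\chi(\fb_z) \ne 0$. Put $d = f(z)$, let $P$ be the point $(z,1)$ on the twist $E^d \colon dy^2 = f(x)$, and put
\[
\xi = \kappa_{2^n}^A(jP), \qquad \alpha = \kappa_2^A(jP).
\]
Then $\xi \in \Sel^{(2^n)}(k,B^d)$, and $X_\alpha$ has properties (1), (2) and (3) of Theorem \ref{main}. \end{proposition}

{\em Proof:} Note that $d \ne 0$, since $z$ is not integral. The class $\xi$ comes from a rational point of $A^d$, so it lies in $\Sel^{(2^n)}(k,B^d)$ by Lemma \ref{companion}. We have $\alpha = (2^{n-1})_*\xi$. The Galois action on $B^d[2]$ is trivial, and the geometric N\'eron-Severi group of $B^d$ is generated by the polarization. So Proposition \ref{noobs}, applied to $J = B^d$, gives (2) and (3).

Let $\calA$ be the class of Proposition \ref{class}. By (\ref{isotropic}),
\[
2^n\calA = \kappa_2(P) \cup \kappa_2([i]P) = 0.
\]
To add up its invariants we need the points $T_v$. By the usual formula for $2$-descent (\cite{silverman}, Section X.1), the character $w(\kappa_2(P),S_r)$ corresponds to the square class
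\begin{equation}\label{descent}
d(z-r) \equiv \prod_{s \ne r} (z-s) \pmod{(k^*)^2},
\end{equation}
where $r$ and $s$ run over $\{0,1,-1\}$.

Write $(z-r) = \fa_r \fb_z^{-1}$, with $\fa_r$ integral and prime to $\fb_z$. A prime $v \nmid 2$ divides at most one of the three ideals $\fa_r$. If it divides none of them, all three products in (\ref{descent}) have even valuation, and $T_v = 0$. If it divides $\fa_r$, then (\ref{descent}) has valuation $0$ for the index $r$ and valuation $v(\fa_r)$ for the other two indices. In that case $T_v = v(\fa_r)\, jS_r$.

Proposition \ref{class} now shows that for every $(x_v) \in X_\alpha(\Ad_k)$,
\[
\sum_v \inv_v \calA(x_v) = \frac12 \sum_r \sum_{v \nmid 2\infty} v(\fa_r)\chi_r(\Frob_v) = \frac12 \sum_r \chi_r(\fa_r).
\]
Each $\fa_r$ lies in the ideal class of $\fb_z$, so this sum is $\frac12 \chi(\fb_z) = \frac12$. Therefore $X_\alpha(\Ad_k)^\calA = \emptyset$. By (2), the order of $\calA$ cannot be smaller than $2^n$. $\Box$

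\smallskip

{\em Proof of Theorem \ref{main}:} By Lemma \ref{nonzero} there is a prime $\fp$ of $k$ with $\chi(\fp) \ne 0$. Any $z \in \fp^{-1} \setminus \calO_k$ has $\fb_z = \fp$. Apply Proposition \ref{precise}, and let $Y$ be the $2$-covering of $J = B^d$ with class $\alpha$. It is everywhere locally soluble because $\xi$ is a Selmer class, and $\Kum(Y) = X_\alpha$.

Now let $g = 2$. A geometrically simple principally polarized abelian surface is the Jacobian of a genus-$2$ curve, and here the six Weierstrass points are rational because $J[2]$ is. The Kummer surface attached to a $2$-Selmer class of such a Jacobian is a smooth intersection of three quadrics in $\PP^5$ (\cite{lvl}; see also \cite{corn}, Section 3.1). Its geometric Picard number is $16 + \operatorname{rank} \NS \overline J = 17$. $\Box$

\smallskip

{\em Proof of Corollary \ref{anyfield}:} Choose the field $K$ of Section 4 to contain $k_0$, and let $J$, $Y$, $X$ and $\calA$ be as above. Let $J_0$ and $Y_0$ be the Weil restrictions of $J$ and $Y$ from $k$ to $k_0$. Then $Y_0$ is a $2$-covering of $J_0$. Put $X_0 = \Kum(Y_0)$.

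The module $J_0[2]$ is induced from a trivial $G_k$-module, so it has a basis permuted by $G_{k_0}$. By Shapiro's lemma, the class of $Y_0$ lifts to $\Sel^{(2^n)}(k_0,J_0)$. Proposition \ref{noobs} shows that $(\Br X_0)[N]$ gives no obstruction when $2^n \nmid N$.

The projection $(Y_0)_k \to Y$ commutes with the involutions, so it induces a dominant rational map $h \colon (X_0)_k \dashrightarrow X$. Let $\calA_0 \in (\Br X_0)[2^n]$ be the corestriction of $h^*\calA$. If $u$ is a place of $k_0$ and $x$ is a local point at $u$ in a suitable dense open subset of $X_0$, then
\[
\inv_u \calA_0(x) = \sum_{v \mid u} \inv_v \calA(h(x)).
\]
By Proposition \ref{class} the right side is independent of $x$, so by continuity it gives the invariant at every local point. The sum over all $u$ is $\frac12$. Hence $X_0(\Ad_{k_0})^{\calA_0} = \emptyset$. $\Box$

\section{Connections with Tate-Shafarevich groups}

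Logan and van Luijk \cite{lvl} and Corn \cite{corn} prove that certain $2$-Selmer classes are nonzero in $\Sha$ by finding a Brauer-Manin obstruction on the associated Kummer surface. Applied to our varieties, that argument produces elements of order $2^n$. It does so for every rational member of a one-parameter family of twists, as in the algebraic families of Colliot-Th\'el\`ene and Poonen \cite{ctp}.

\begin{proposition}\label{sha} Let $k$ and $B$ be as in Section 4. There is a rational function $d(t) \in k(t)$, which is not a square in $\overline k(t)$ and has no zeros or poles in $\PP^1(k)$, such that $\Sha(k,B^{d(t)})$ contains an element of order $2^n$ for every $t \in \PP^1(k)$. \end{proposition}

{\em Proof:} First let $z$, $d$ and $\xi$ be as in Proposition \ref{precise}. The image of $\xi$ in $\Sha(k,B^d)$ is killed by $2^n$, and $2^{n-1}$ times this image is the class of the $2$-covering $Y$. A rational point on $Y$ would give one on $\Kum(Y)$, which has none. So the image of $\xi$ has order exactly $2^n$.

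Let $k(\sqrt a)$ be the extension cut out by $\chi$. Choose a prime $\fp$ that is inert in it, and an element $z_0$ with $\fb_{z_0} = \fp$. Put
\[
z(t) = z_0 + \frac{a}{t^2-a}, \qquad d(t) = f(z(t)).
\]
Let $v$ be a prime that is inert in $k(\sqrt a)$. Then $v \nmid 2$ and $a$ is not a square in $k_v$, so $v(t^2-a) \le v(a)$ for all $t \in k$. Thus $z(t)-z_0$ is integral at $v$ for all $t \in \PP^1(k)$. It follows that $\fb_{z(t)}$ is $\fp$ times a product of split primes, and $\chi(\fb_{z(t)}) \ne 0$. The first paragraph therefore applies to every $z(t)$. Finally, $d(t)$ has poles of order $3$ at $t = \pm\sqrt a$, so it is not a square in $\overline k(t)$. $\Box$

\begin{remark} The proof uses no information about the Mordell-Weil ranks of the twists $B^{d(t)}$, and no finiteness assumption on their Tate-Shafarevich groups. Local formulas similar in spirit to Proposition \ref{class} appear in the work of Smith \cite{smith} and Morgan \cite{morgan} on the variation of the Cassels-Tate pairing under quadratic twist. \end{remark}

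\end{document}
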